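\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Hom}{\mathrm{Hom}_G}
\newcommand{\Vr}{V_\rho}
\newcommand{\Vp}{V_\pi}
\newcommand{\rb}{{\bar\rho}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}

\title[A short proof of the quotient formula]
{A short proof of the quotient formula for symmetric graph operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

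\begin{document}

\begin{abstract}
Band, Berkolaiko, Joyner and Liu expressed the action of a symmetric graph
operator on a space of intertwiners as an explicit block matrix. We derive their
theorem from one inner product identity, for every permutation action of a finite
group and every unitary representation. The proof uses no induced modules,
Frobenius reciprocity or coset decompositions. It also shows that the printed
statement needs a complex conjugation, which has no effect when the character
of the representation is real.

The corresponding theorem for quantum graphs, including self-adjointness of the
quotient, follows by applying the finite dimensional result pointwise.
\end{abstract}

\maketitle

\section{Introduction}

An operator commuting with a finite group splits into smaller operators labelled
by representations. The principle goes back to Schur, and Wigner's projection
operators \cite{Wig59} made it a routine tool of quantum mechanics. On a graph one
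asks for more: each piece should again be a graph operator, readable from a
fundamental domain. For the trivial representation this leads to graph divisors
\cite[Ch.~4]{CDS95}. Chung and Sternberg \cite{CS92} handled general
representations when the action on vertices is transitive. Band, Parzanchevski and
Ben-Shach \cite{BPB09,PB10} built quotients of metric graphs, extending Sunada's
construction of isospectral pairs \cite{Sun85}.

Band, Berkolaiko, Joyner and Liu \cite{BBJL} gave one formula for the quotient
$T_\rho$ of a matrix $T$, covering all permutation actions and all unitary
representations $\rho$. Their main theorem \cite[Thm.~2.5]{BBJL} identifies the
quotient with the action of $T$ on intertwiners. To prove it they show that
Frobenius reciprocity preserves inner products, transport an orthonormal basis
through a chain of isomorphisms involving induced modules, and then evaluate a
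triple sum.

The purpose of this note is to prove the theorem in a few lines, using the same
basis. We need one fact: pairing an intertwiner with a proposed basis element
returns a multiple of one matrix entry of that intertwiner. The quotient formula
follows by substitution, before anything is known about the basis. Orthonormality
is then \emph{the quotient formula for the identity operator}, and completeness is
another application of the same fact.

One point in the statement has to be corrected, as a triangle already shows.

\begin{example}\label{ex:triangle}
Let the generator $s$ of the cyclic group of order three act on $\C^3$ by
$s\e_x=\e_{x+1}$, $x\in\mathbb Z/3$. Take the Hermitian matrix $T=\ii(s-s^{-1})$
and the representation $\rho(s)=\omega=e^{2\pi\ii/3}$. Every intertwiner $\phi$
from $\rho$ to $\C^3$ satisfies $s\phi=\omega\phi$, so
\[
 T\phi=\ii(\omega-\bar\omega)\phi=-\sqrt3\,\phi .
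\]
The formula of \cite{BBJL}, recalled in \eqref{eq:block}, gives instead
\[
 T_\rho=T_{0,1}\,\omega+T_{0,2}\,\omega^2=-\ii\omega+\ii\bar\omega=+\sqrt3 .
\]
The value $-\sqrt3$ is the quotient by the conjugate representation $\rb$.
\end{example}

In general, the intertwiners from $\rho$ are described by $T_\rb$. We prove the
theorem in this form, with no added hypothesis. We also deduce the printed form for
exactly those representations for which it is true; these include all
representations with real character.

Section~\ref{sec:main} contains the theorem, its consequences and, in
Section~\ref{sec:proof}, its proof. Section~\ref{sec:example} works out an action
with fixed points. Quantum graphs are treated in Section~\ref{sec:qg}, with proofs
in Appendix~\ref{app:qg}. Section~\ref{sec:earlier} compares the argument with
earlier ones and credits its ingredients.

\section{Quotient operators and their fundamental property}\label{sec:main}

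\subsection{Definition of the quotient}

Let a finite group $G$ act on a finite set $\Pt$. It acts on $\Vp=\C^{\Pt}$ by
$g\e_x=\e_{gx}$, where $\{\e_x\}$ is the standard orthonormal basis. A matrix $T$
on $\Vp$ is \emph{$G$-symmetric} if $gT=Tg$ for all $g\in G$. Fix a set
$\D\subset\Pt$ meeting each orbit once, and let $G_i$ be the stabilizer of
$i\in\D$.

Let $\rho$ be any representation of $G$ by unitary matrices on $\Vr=\C^r$; we write
$gv$ for $\rho(g)v$. For each $i\in\D$ choose an orthonormal basis $\Bs_i$,
possibly empty, of the space of $G_i$-fixed vectors in $\Vr$. Let $\Phi_i$ be the
matrix with these vectors as columns.

\begin{defn}[{\cite[Def.~2.2]{BBJL}}]\label{def:quotient}
The \emph{quotient} of a $G$-symmetric matrix $T$ by $\rho$ is the matrix $T_\rho$
with blocks
\begin{equation}\label{eq:block}
 [T_\rho]_{i,j}=\frac{1}{\sqrt{|G_i||G_j|}}\,
 \Phi_i^*\Big(\sum_{g\in G}T_{i,gj}\,\rho(g)\Big)\Phi_j,
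 \qquad i,j\in\D .
\end{equation}
\end{defn}

We label its rows and columns by the pairs $(i,v)$ with $i\in\D$ and $v\in\Bs_i$.
For the entrywise conjugate representation $\rb$ we use the conjugate bases
$\overline{\Phi_i}$ and keep the labels. Since $\overline{v^*gw}=(gw)^*v$, this
means
\begin{equation}\label{eq:entry}
 [T_\rb]_{(i,v),(j,w)}=\frac{1}{\sqrt{|G_i||G_j|}}
 \sum_{g\in G}T_{i,gj}\,(gw)^*v .
\end{equation}

\subsection{The fundamental property}

The space of \emph{intertwiners}, $\Hom(\Vr,\Vp)$, consists of the linear maps
$\phi:\Vr\to\Vp$ with $g\phi=\phi g$ for all $g\in G$. Its inner product is
$\langle\phi,\psi\rangle=\Tr(\psi^*\phi)$. A $G$-symmetric matrix acts on it by
$\phi\mapsto T\phi$. Unitary equivalence is denoted by $\cong$.

\begin{thm}\label{thm:main}
The maps
\begin{equation}\label{eq:theta}
 \theta_{i,v}=\frac{1}{\sqrt{|G||G_i|}}\sum_{g\in G}\e_{gi}\,(gv)^*,
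 \qquad i\in\D,\ v\in\Bs_i,
\end{equation}
form an orthonormal basis of $\Hom(\Vr,\Vp)$. In this basis, every $G$-symmetric
$T$ acts by the matrix $T_\rb$. Consequently
\[
 T_\rb\cong T\big|_{\Hom(\Vr,\Vp)}
 \qquad\text{and, exchanging $\rho$ and $\rb$,}\qquad
 T_\rho\cong T\big|_{\Hom(V_\rb,\Vp)} .
\]
\end{thm}

The action need not be free or transitive, $\rho$ need not be irreducible, and $T$
need not be diagonalizable. The proof, in Section~\ref{sec:proof}, does not use
the consequences that we record first.

\subsection{Algebraic and spectral consequences}

\begin{cor}\label{cor:alg}
On $G$-symmetric matrices, the map $T\mapsto T_\rb$ is linear and preserves
products, adjoints and the identity. For $\lambda\in\C$ and $k\ge1$,
\[
 \ker(T_\rb-\lambda)^k\cong\Hom\big(\Vr,\ker(T-\lambda)^k\big).
\]
\end{cor}

\begin{proof}
The basis \eqref{eq:theta} does not depend on $T$, and
$\langle T\phi,\psi\rangle=\langle\phi,T^*\psi\rangle$. Moreover,
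$(T-\lambda)^k\phi=0$ exactly when $\phi$ takes values in $\ker(T-\lambda)^k$.
\end{proof}

The statement printed in \cite[Thm.~2.5]{BBJL} is
\begin{equation}\label{eq:printed}
 T_\rho\cong T\big|_{\Hom(\Vr,\Vp)} .
\end{equation}

\begin{prop}\label{prop:bar}
Relation \eqref{eq:printed} holds for all $G$-symmetric $T$ if and only if every
irreducible constituent of $\Vp$ has the same multiplicity in $\rho$ and in $\rb$.
In particular it holds when $\rho$ has real character. It also holds for every
$\rho$ when $T$ is real and Hermitian.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main}, we must compare the actions of $T$ on $\Hom(\Vr,\Vp)$
and $\Hom(V_\rb,\Vp)$. Write $m_\sigma$ for the multiplicity of an irreducible
$\sigma$. Splitting $\Vr$ orthogonally into irreducibles shows that the first
action is the orthogonal sum, over the constituents $\sigma$ of $\Vp$, of
$m_\sigma(\rho)$ copies of $T|_{\Hom(V_\sigma,\Vp)}$. The second is the same sum
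with $m_\sigma(\rb)$ copies. This proves sufficiency. For necessity, let $T$ be the
projection onto the $\sigma$-isotypic part of $\Vp$. The two actions then have
ranks $m_\sigma(\rho)m_\sigma(\Vp)$ and $m_\sigma(\rb)m_\sigma(\Vp)$.

If $T$ is real and Hermitian, then $T_\rb$ and $T_\rho=\overline{T_\rb}$ are
Hermitian matrices with the same eigenvalues, so they are unitarily equivalent.
\end{proof}

\begin{rem}
All representations in the worked examples of \cite{BBJL} have real character, so
those examples are unaffected. The conjugate $\overline{\rho(g)}$ does appear where
the basis is written in matrix form in \cite[App.~B]{BBJL}. We therefore regard
Theorem~\ref{thm:main} as the intended statement.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
The map $\theta_{i,v}$ is an intertwiner, because passing to $h\theta_{i,v}h^{-1}$
only replaces $g$ by $hg$ in \eqref{eq:theta}. For any intertwiner $\phi$, all
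$|G|$ terms of that sum have the same inner product with $\phi$:
\[
 \big\langle\phi,\ \e_{gi}(gv)^*\big\rangle
 =\e_{gi}^*\,\phi\,gv=\e_{gi}^*\,g\,\phi v=\e_i^*\phi v .
\]
Hence
\begin{equation}\label{eq:key}
 \langle\phi,\theta_{i,v}\rangle=\sqrt{|G|/|G_i|}\;\e_i^*\phi v .
\end{equation}

\emph{The entries.} Substituting $\phi=T\theta_{j,w}$ gives
\begin{equation}\label{eq:matrix}
 \langle T\theta_{j,w},\theta_{i,v}\rangle
 =\frac{1}{\sqrt{|G_i||G_j|}}\sum_{g\in G}T_{i,gj}\,(gw)^*v ,
\end{equation}
which is \eqref{eq:entry}.

\emph{Orthonormality.} Take $T=I$ in \eqref{eq:matrix}. Only terms with $gj=i$
survive. For these $j=i$ and $g\in G_i$, so $gw=w$. Thus
$\langle\theta_{j,w},\theta_{i,v}\rangle=\delta_{ij}\,w^*v$.

\emph{Completeness.} Let an intertwiner $\phi$ be orthogonal to every
$\theta_{i,v}$. As $G$ acts unitarily, $\phi^*$ also commutes with $G$, so the
vector $\phi^*\e_i$ is fixed by $G_i$. By \eqref{eq:key} it is orthogonal to
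$\Bs_i$, and therefore it is zero. Then $\phi^*\e_{gi}=g\phi^*\e_i=0$ for all
$g\in G$ and $i\in\D$, that is, $\phi=0$.
\end{proof}

\section{An example of a quotient}\label{sec:example}

\begin{example}[An action with fixed points]
Let $S_3$ act on $\{0,1,2,3\}$, fixing $0$. A general $S_3$-symmetric matrix has
entries $T_{0,0}=q_0$, $T_{x,x}=q_1$, $T_{0,x}=a$, $T_{x,0}=b$ and $T_{x,y}=c$, for
distinct $x,y\in\{1,2,3\}$. Take $\D=\{0,1\}$, so that $|G_0|=6$ and $|G_1|=2$.

Let $\rho$ be the real representation on the vectors in $\C^3$ with sum zero. Then
$\Bs_0$ is empty and $\Bs_1$ consists of $v=(2,-1,-1)^{\top}/\sqrt6$. The number
$(gv)^*v$ equals $1$ for the two elements of $G_1$ and $-\frac12$ for the other
four. Formula \eqref{eq:matrix}, for this and for the trivial representation, gives
\[
 T_\rho=\tfrac12(2q_1-2c)=q_1-c,
 \qquad
 T_{\mathrm{triv}}=\begin{pmatrix}q_0&\sqrt3\,a\\ \sqrt3\,b&q_1+2c\end{pmatrix}.
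\]
Setting $q_0=q_1=1$ and $a=b=c=0$ turns both into identity matrices. This is the
orthonormality step of the proof.
\end{example}

\section{Quotients of quantum graphs}\label{sec:qg}

\subsection{Symmetric quantum graphs}

Let $\Gamma$ be a metric graph with a finite set $\E$ of edges $[0,l_e]$ and a
bounded real potential $q$. For $f\in H^2(\Gamma)=\bigoplus_eH^2(0,l_e)$, let
$\gamma_Df,\gamma_Nf\in\C^{\E\times\{0,1\}}$ list the values and the inward
derivatives of $f$ at the edge ends. Two square matrices $A,B$ define the operator
\[
 Tf=-f''+qf,\qquad
 \Dom T=\{f\in H^2(\Gamma):A\gamma_Df+B\gamma_Nf=0\}.
\]
We use the criterion of Kostrykin and Schrader \cite{KS99} (see also
\cite[Thm.~1.4.4]{BK13}): $T$ is self-adjoint if and only if $(A\,|\,B)$ has full
rank and $AB^*$ is Hermitian.

Assume that $T$ is self-adjoint. As in \cite[Def.~4.2]{BBJL}, let $G$ permute the
directed edges, preserving lengths and the potential, and suppose that the action
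$(gf)_{ge}=f_e$ preserves $\Dom T$. The group acts on the ends by
$g(e,\epsilon)=(ge,\epsilon)$. The following normalization is
\cite[Lemma~4.3]{BBJL}; we reprove it in Appendix~\ref{app:qg}.

\begin{lem}\label{lem:AB}
The matrix $A+\ii B$ is invertible. The matrices $(A+\ii B)^{-1}A$ and
$(A+\ii B)^{-1}B$ define the same operator $T$ and are $G$-symmetric.
\end{lem}

We may therefore assume that $A$ and $B$ are $G$-symmetric.

\subsection{The quotient graph}

Define $\D$, $G_i$ and $\Bs_i$ for the action on $\Pt=\E$. For the action on the
ends, use the representatives $\D\times\{0,1\}$ and the basis $\Bs_i$ at both ends
of the edge $i$.

\begin{defn}[{\cite[Def.~4.5]{BBJL}}]
The graph $\Gamma_\rho$ has one edge $(i,v)$, of length $l_i$ and with potential
$q_i$, for each $i\in\D$ and $v\in\Bs_i$. Its operator $T_\rho$ has vertex
conditions given by the quotient matrices $A_\rho$ and $B_\rho$.
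\end{defn}

Give $\Hom(\Vr,L^2(\Gamma))$ the norm $\|\phi\|^2=\sum_u\|\phi u\|^2$, where $u$
runs over an orthonormal basis of $\Vr$. The next result is
\cite[Thm.~4.7]{BBJL}, with the same conjugation as before.

\begin{thm}\label{thm:qg}
The operator $T_\rb$ is self-adjoint. It is unitarily equivalent to the operator
$\phi\mapsto T\phi$ in $\Hom(\Vr,L^2(\Gamma))$ with domain $\Hom(\Vr,\Dom T)$.
\end{thm}

\section{Relation to earlier work}\label{sec:earlier}

\subsection{The original proof}

The quotient formula, the basis \eqref{eq:theta} and both theorems are due to
\cite{BBJL}. There the basis is shown to be orthonormal and complete in Lemma~2.9,
which rests on Frobenius reciprocity (Theorem~A.4) and its unitarity
(Proposition~A.5). The entries are then computed separately, by summing over two
copies of $G$ and a basis of $\Vr$. Identity \eqref{eq:key} replaces all of these
steps. For quantum graphs, it also replaces the vectorization and rank computations
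of \cite[App.~B]{BBJL}.

\subsection{Averaging over the group}

Identity \eqref{eq:key} is an instance of the classical fact that group averaging
is an orthogonal projection; it can also be viewed as Frobenius reciprocity written
out for one orbit. Averaging basis vectors is the projection operator method, see
\cite{Wig59} and \cite[\S2.7]{Ser77}. Related block diagonalizations are used in
numerical linear algebra \cite{AGM93,AM05} and for spin systems. For instance,
\cite{GK26} writes the Gram matrix of the projections of an orbit representative as
a sum over its stabilizer, which corresponds to $T=I$ in \eqref{eq:matrix}. We
claim no novelty for these tools. Our contribution is the observation that
\eqref{eq:key} alone yields the whole theorem.

\subsection{Restriction to a fundamental domain}

Another route describes an intertwiner by its rows on $\D$. This idea appears in
\cite{CS92,BPB09,PB10} and in the examples of \cite[\S3]{BBJL}, and \cite{DFPS} uses
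it to lift eigenvectors to branched covers. To turn it into a proof of
Theorem~\ref{thm:main}, one checks that data on $\D$ extend consistently along
cosets, computes the norm by counting the points of each orbit, and computes the
action of $T$ by another such count. In Section~\ref{sec:proof} the sum over all of
$G$ removes the first check, the second is a special case of the third, and the
third is a substitution. The description by rows is recovered at no cost, since it
is what \eqref{eq:key} says about the coordinates of $\phi$.

\appendix

\section{Proofs for quantum graphs}\label{app:qg}

\begin{proof}[Proof of Lemma~\ref{lem:AB}]
Since $AB^*=BA^*$, we have $(A+\ii B)(A+\ii B)^*=AA^*+BB^*$, which is invertible by
the rank condition. Multiplying $A$ and $B$ on the left by $(A+\ii B)^{-1}$ does not
change $\Dom T$, so assume $A+\ii B=I$. With $W=A-\ii B$, the condition $AF+BF'=0$
becomes
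\[
 F-\ii F'=-W(F+\ii F').
\]
In the coordinates $(F+\ii F',F-\ii F')$, the admissible boundary data thus form the
graph of $-W$. This graph is $G$-invariant, because $\Dom T$ is invariant and every
pair $(F,F')$ is the boundary data of a function in $H^2(\Gamma)$. So $W$ commutes
with $G$, and so do $A=(I+W)/2$ and $B=(I-W)/(2\ii)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qg}]
By Corollary~\ref{cor:alg}, $A_\rb B_\rb^*=(AB^*)_\rb$ is Hermitian and
$A_\rb+\ii B_\rb=(A+\ii B)_\rb$ is invertible. The latter forces
$(A_\rb\,|\,B_\rb)$ to have full rank. Hence $T_\rb$ is self-adjoint.

For $\phi\in\Hom(\Vr,L^2(\Gamma))$ define a function $U\phi$ on $\Gamma_\rb$ by
\[
 (U\phi)_{i,v}(t)=\sqrt{|G|/|G_i|}\;(\phi v)_i(t),\qquad 0\le t\le l_i .
\]
Let $O_i$ be the orbit of the edge $i$. For almost every $t$, the map
$u\mapsto\big((\phi u)_e(t)\big)_{e\in O_i}$ is an intertwiner from $\Vr$ to
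$\C^{O_i}$. By \eqref{eq:key}, the numbers $(U\phi)_{i,v}(t)$ are its coordinates in
the orthonormal basis $\{\theta_{i,v}\}_{v\in\Bs_i}$. Integrating in $t$ and summing
over $i$ shows that $U$ is an isometry into $L^2(\Gamma_\rb)$. It is onto, since any
$f\in L^2(\Gamma_\rb)$ is the image of the intertwiner
\[
 (\phi u)_e(t)=\sum_{v\in\Bs_i}f_{i,v}(t)\,(\theta_{i,v}u)_e,\qquad e\in O_i .
\]
Both formulas take constant linear combinations within one orbit, whose edges share
their length and potential. So $\phi$ takes values in $H^2(\Gamma)$ if and only if
$U\phi\in H^2(\Gamma_\rb)$, and then $U$ commutes with $-d^2/dt^2+q$.

It remains to match the vertex conditions. For such $\phi$, the maps $\gamma_D\phi$
and $\gamma_N\phi$ are intertwiners from $\Vr$ to $\C^{\E\times\{0,1\}}$. Both ends
of the edge $i$ have stabilizer $G_i$, so by \eqref{eq:key} the coordinate vectors
of these intertwiners are $\gamma_DU\phi$ and $\gamma_NU\phi$. By
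Theorem~\ref{thm:main}, the intertwiner $A\gamma_D\phi+B\gamma_N\phi$ has coordinate
vector
\[
 A_\rb\,\gamma_DU\phi+B_\rb\,\gamma_NU\phi .
\]
One vanishes exactly when the other does. Therefore $U$ maps $\Hom(\Vr,\Dom T)$ onto
$\Dom T_\rb$, and $UT\phi=T_\rb U\phi$.
\end{proof}

\end{document}
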